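\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MI}{\mathsf{Matroid\ Intersection}}
\newcommand{\MP}{\mathsf{Matroid\ Parity}}
\newcommand{\la}[2]{\mathsf{la}^{#1}(#2)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Integrality Gaps of the Lasserre Hierarchy for\\ Matroid Intersection and Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much the Lasserre hierarchy strengthens the standard linear programs for $k$-$\MI$ and $\MP$.
For $k$-$\MI$ on $n$ elements, $\Omega(n)$ levels do not reduce the worst-case integrality gap at all. In particular, when $k-1$ is a prime power, a gap of $k-1-\epsilon$ survives on unweighted binary matroids, although local search achieves ratio $k/2+\epsilon$.
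For $\MP$ on $n$ pairs, the gap at level $t$ is $\Theta(n/t)$. There is also an exact threshold: if the largest solution has $\nu$ pairs, then level $\nu+2$ is integral, while level $\nu+1$ can have unbounded gap. For Vande Vate's stronger program, a gap of $3/2-\epsilon$ survives $\Omega(n)$ levels.
The lower bounds rest on a general condition under which a point survives both the hierarchy and Chv\'atal--Gomory rounding.
\end{abstract}

\section{Introduction}

Edmonds' theorem~\cite{Edm} says that rank constraints describe the convex hull of the common independent sets of two matroids. The two classical extensions of this problem behave differently. For the intersection of $k\ge3$ matroids, the rank constraints can have integrality gap $k-1$. For $\MP$ their gap is unbounded, even on linear matroids, where Lov\'asz~\cite{Lov} gave a polynomial-time algorithm.

For both problems, simple algorithms beat the linear program (LP). With unit weights, Lee, Sviridenko and Vondr\'ak~\cite{LSV} showed that local search is a $(k/2+\epsilon)$-approximation for $k$-$\MI$ and an approximation scheme for $\MP$. It is natural to ask whether a lift-and-project hierarchy can match these guarantees. The same authors ruled out the Sherali--Adams hierarchy for $\MP$: it needs a linear number of rounds to reach a constant gap.

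There is reason to expect more from the semidefinite hierarchy of Lasserre~\cite{Las}. Consider hypergraph matching, which includes the intersection of $k$ partition matroids with unit capacities. There Sherali--Adams also fails, yet Chan and Lau~\cite{CL} showed that a small semidefinite program brings the unweighted gap down to $(k+1)/2$.

Does the Lasserre hierarchy help in the same way for other matroids? To our knowledge this question has been open for both problems. We answer it in the negative.

\begin{itemize}
\item For $k$-$\MI$, every integrality gap of the LP can be made to survive $\Omega(n)$ levels, up to a factor $1-\epsilon$ (Theorem~\ref{thm:mi}).

When $k-1$ is a prime power, this gives a gap of $k-1-\epsilon$ for unweighted binary matroids. The bound holds even if we first apply $\Omega(n)$ rounds of Chv\'atal--Gomory cuts and add the objective as a constraint. For graphic matroids the same gap survives $\Omega(\log n)$ levels.

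\item For unweighted $\MP$, the worst-case gap at level $t$ is $\Theta(n/t)$. If the optimum is $\nu$, level $\nu+2$ is exact and level $\nu+1$ can have unbounded gap (Theorems~\ref{thm:upper} and~\ref{thm:mp}).

Thus the hierarchy may give no bounded guarantee until it is large enough to list every solution. Starting from the stronger LP of Vande Vate~\cite{VV} does not yield an approximation scheme either: a gap of $3/2-\epsilon$ survives $\Omega(n)$ levels (Theorem~\ref{thm:vv}).
\end{itemize}

\subsection{Related Work}

The gap $k-1$ for $k$-$\MI$ comes from finite planes~\cite{Fur,CL}. Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ} proved that the LP gap is $2$ for $k=3$. Cong and Zhao~\cite{CZ} proved the upper bound $k-1+1/k$ for every $k$. Our lower bound is therefore tight for $k=3$, and within $1/k$ of the truth whenever $k-1$ is a prime power. Approximation algorithms for the weighted problem appear in~\cite{ST,FW}, and hardness factors $k/12$ and $k/8$ in~\cite{LST,MZ}. See also the recent preprint~\cite{Set} on the approximability of the problem.

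Linear-level Lasserre gaps are usually obtained from random constraint satisfaction problems and carried to other problems by hardness reductions~\cite{Gri,Sch,Tul}. The reductions of~\cite{LST,MZ} produce partition matroids, where the bound of Chan and Lau caps the unweighted gap at $(k+1)/2$. Our gaps exceed what polynomial-time algorithms achieve, and they have a different source. We lift the matroids slightly so that they have no short circuits, and then show that low-degree squares cannot expose the remaining constraints.

The individual tools are elementary, and most are known. Lemma~\ref{lem:reweight} is a coordinatewise form of the classical estimate for extreme roots of Krawtchouk polynomials~\cite{Lev}, which Slot and Laurent~\cite{SL} used to analyze Lasserre's hierarchies on the cube. Lemma~\ref{lem:cg} is in the spirit of the rank bounds of Chv\'atal, Cook and Hartmann~\cite{CCH}. Our lifts use the Gilbert--Varshamov argument and a greedy construction of graphs of large girth, as in~\cite{ES}. The upper bound is a direct application of the decomposition theorem of Karlin, Mathieu and Nguyen~\cite{KMN}. That adding the objective as a constraint can strengthen a hierarchy is shown in~\cite{CFG}.

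\section{Preliminaries}

\subsection{The $\MI$ and $\MP$ problems}

We refer to~\cite{Oxl} for matroid terminology. A \emph{unit partition matroid} allows at most one element from each class of a partition. A matroid is \emph{$g$-free} if all sets of at most $g$ elements are independent. In a $g$-free matroid, every dependent set has rank at least $g$.

In $k$-$\MI$ we are given matroids with rank functions $r_1,\dots,r_k$ on a set $V$ of size $n$, together with nonnegative weights. We seek a heaviest common independent set. The standard relaxation is
\begin{equation}\label{eq:mi}
x\in[0,1]^V,\qquad \sum_{e\in S}x_e\le r_i(S)\quad\text{for all $i$ and all }S\subseteq V .
\end{equation}

In $\MP$, the ground set of a matroid with rank function $r$ is partitioned into a set $V$ of $n$ pairs. We seek as many pairs as possible whose union is independent. The standard relaxation is
\begin{equation}\label{eq:mp}
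x\in[0,1]^V,\qquad \sum_{e\in V}|e\cap S|\,x_e\le r(S)\quad\text{for all subsets $S$ of the ground set}.
\end{equation}
If the matroid is linear and each pair $e$ spans a two-dimensional space $L_e$, one can use the stronger relaxation of Vande Vate~\cite{VV}:
\begin{equation}\label{eq:vv}
x\in[0,1]^V,\qquad \sum_{e\in V}\dim(L_e\cap F)\,x_e\le \dim F\quad\text{for all subspaces }F .
\end{equation}
In all three programs, the integral points are exactly the feasible solutions and all coefficients are nonnegative. The \emph{gap} of a relaxation on an instance is its optimal value divided by the integral optimum $\OPT$.

\subsection{The Lasserre hierarchy and Chv\'atal--Gomory closures}

Polynomials in the variables $(X_i)_{i\in V}$ are taken modulo $X_i^2=X_i$.

\begin{definition}
Let $K\subseteq[0,1]^V$ be a polytope and $t\ge1$. A \emph{level-$t$ solution} for $K$ is a linear functional $\pE$ on polynomials of degree at most $2t$ such that:
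\begin{itemize}
\item $\pE[1]=1$, and $\pE[f^2]\ge0$ whenever $\deg f\le t$;
\item $\pE[(b-a\cdot X)f^2]\ge0$ whenever $\deg f\le t-1$ and $a\cdot x\le b$ is valid for $K$.
\end{itemize}
The set of all vectors $(\pE[X_i])_{i\in V}$ obtained in this way is denoted $\la{t}{K}$.
\end{definition}

This is the usual definition by moment matrices~\cite{Lau}, written in terms of quadratic forms. The sets $\la tK$ decrease with $t$ and lie in $K$. We grant the hierarchy all of the exponentially many constraints of our programs.

A stronger use of the hierarchy is to \emph{add the objective as a constraint}. With unit weights, the value of the relaxation is then the largest $W$ for which $\la{t}{K\cap\{x:\sum_i x_i\ge W\}}$ is nonempty.

The \emph{Chv\'atal--Gomory closure} $K'$ consists of the points of $K$ that satisfy $a\cdot x\le b$ for all integral $a,b$ such that $a\cdot x<b+1$ holds on $K$. We write $K^{(0)}=K$ and $K^{(s+1)}=(K^{(s)})'$.

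\section{Upper bound for the Lasserre hierarchy}

We first record the upper bound against which our examples are measured. Write $y_I=\pE[\prod_{i\in I}X_i]$. The decomposition theorem of~\cite{KMN} says the following. Suppose that $\pE$ is a level-$t$ solution for $K$, that $j<t$, and that $y_I=0$ whenever $|I\cap S|\ge j$. Then $(y_{\{i\}})_{i\in V}$ is a convex combination of points of $\la{t-j}{K}$ that are integral on $S$.

\begin{theorem}\label{thm:upper}
Let $K$ be given by \eqref{eq:mi}, \eqref{eq:mp} or \eqref{eq:vv}, and suppose that every feasible solution has size at most $\nu$. Then $\la{\nu+2}{K}$ is the convex hull of the feasible solutions. Hence, with unit weights, the gap at level $t\ge2$ is at most $\max\{1,n/(t-1)\}$.
\end{theorem}

\begin{proof}
Let $t=\nu+2$ and $|I|=\nu+1$. The indicator vector of $I$ violates some constraint $a\cdot x\le b$ with $a\ge0$. Sets of size at most $t$ have nonnegative moments, so the choice $f=\prod_{i\in I}X_i$ gives
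\[
0\le\pE[(b-a\cdot X)f^2]\le\Big(b-\sum_{i\in I}a_i\Big)y_I .
\]
Thus $y_I=0$.

For $|I|,|J|\le t$ we have $y_{I\cup J}^2\le y_Iy_J$. This shows that all moments of sizes $t-1,\dots,2t-1$ vanish, and a second application covers size $2t$. The decomposition theorem with $S=V$ and $j=\nu+1$ now proves the first claim.

For the second claim, level $t$ is exact if $\OPT\le t-2$. Otherwise $\OPT\ge t-1$, while the relaxation has value at most $n$.
\end{proof}

\section{A survival theorem for the Lasserre hierarchy}

This section does not involve matroids. We show that a point survives many levels, after slight scaling, provided that we can add a large total amount to its coordinates without leaving the polytope.

\begin{definition}[room]
A point $x\in[0,1]^V$ has \emph{room $m$} in $K$ if $K$ contains every $z\in[0,1]^V$ with $\sum_i\max\{z_i-x_i,0\}\le m$.
\end{definition}

\begin{lemma}\label{lem:room}
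Let $K\subseteq[0,1]^V$ be defined by constraints $a\cdot x\le b$ with $a\in[0,c]^V$. Suppose that each of them either holds on all of $[0,1]^V$ or has $b\ge g$. Then for every $x\in K$ and $0<\epsilon<1$, the point $(1-\epsilon)x$ has room $\epsilon g/c$ in $K$.
\end{lemma}

\begin{proof}
Let $z\in[0,1]^V$ exceed $(1-\epsilon)x$ by a total of at most $\epsilon g/c$. Constraints of the first kind hold at $z$. For one of the second kind, $a\cdot z\le(1-\epsilon)b+\epsilon g\le b$.
\end{proof}

\begin{theorem}\label{thm:survive}
Let $x$ have room $m$ in $K$. Let $0<\epsilon<1$, and let $s\ge0$ and $t\ge1$ be integers with $s+(t-1)/\epsilon\le m$. Then $p=(1-\epsilon)x$ lies in $\la{t}{K^{(s)}}$. This remains true if we add to $K^{(s)}$ the constraint
\begin{equation}\label{eq:obj}
\sum_i z_i\ge P-2\sqrt{tP}-t,\qquad\text{where }P=\sum_ip_i .
\end{equation}
\end{theorem}

The proof uses two lemmas. The first says that a round of cuts costs one unit of room.

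\begin{lemma}\label{lem:cg}
If $x$ has room $m\ge1$ in $K$, then it has room $m-1$ in $K'$.
\end{lemma}

\begin{proof}
Let $z\in[0,1]^V$ exceed $x$ by a total of at most $m-1$, so that $z\in K$. Let $a,b$ be integral with $a\cdot v<b+1$ for all $v\in K$. We must show that $a\cdot z\le b$.

Put $J=\{i:a_i>0\}$. Setting $z_i=0$ outside $J$ neither decreases $a\cdot z$ nor increases the excess over $x$, so we assume that this has been done.

If $\sum_{i\in J}(1-z_i)\ge1$, raise the coordinates in $J$ by a total of $1$, staying within the cube. The resulting point $z'$ is in $K$, and $a\cdot z+1\le a\cdot z'<b+1$. Otherwise the indicator vector $\mathbf 1_J$ is in $K$. Since $a\cdot\mathbf 1_J$ is an integer, $a\cdot z\le a\cdot\mathbf 1_J\le b$.
\end{proof}

The second lemma bounds how far a low-degree square can move the marginals of a product distribution.

\begin{lemma}\label{lem:reweight}
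Let $X\in\{0,1\}^V$ have independent coordinates with means $p_i<1$. Let $f$ have degree at most $d$ and satisfy $\E[f^2]=1$, and put $z_i=\E[X_if^2]$. Then there are numbers $u_i\ge0$ with $\sum_iu_i\le d$ such that
\[
|z_i-p_i|\le2\sqrt{p_iu_i}+u_i\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
Coordinates with $p_i=0$ have $z_i=0$ and can be ignored. For the others let $\phi_i=(X_i-p_i)/\sqrt{p_i(1-p_i)}$. The products $\phi_J=\prod_{i\in J}\phi_i$ are orthonormal, and $f=\sum_{|J|\le d}\hat f_J\phi_J$. Define $u_i=\sum_{J\ni i}\hat f_J^2$. Then $\sum_iu_i=\sum_J|J|\hat f_J^2\le d$.

Fix $i$ and write $f=\alpha+\phi_i\beta$, where $\alpha$ and $\beta$ do not depend on $X_i$. Then $\E[\beta^2]=u_i$ and $\E[\alpha^2]=1-u_i$. Since $\phi_i=\sqrt{(1-p_i)/p_i}$ when $X_i=1$,
\[
z_i=\E\Big[\big(\sqrt{p_i}\,\alpha+\sqrt{1-p_i}\,\beta\big)^2\Big]
=p_i+(1-2p_i)u_i+2\sqrt{p_i(1-p_i)}\;\E[\alpha\beta].
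\]
By Cauchy--Schwarz, $|\E[\alpha\beta]|\le\sqrt{u_i}$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survive}]
Let $\pE$ be the true expectation under the product distribution with means $p$. It has the required marginals and is nonnegative on squares. It remains to check the condition on valid inequalities.

Let $\deg f\le t-1$. If $\E[f^2]=0$ there is nothing to prove, so assume $\E[f^2]=1$. With $z$ and $u$ as in Lemma~\ref{lem:reweight}, we have $\E[(b-a\cdot X)f^2]=b-a\cdot z$. It therefore suffices to show that $z$ lies in $K^{(s)}$ and satisfies \eqref{eq:obj}.

Clearly $z\in[0,1]^V$. Moreover,
\[
z_i\le(\sqrt{p_i}+\sqrt{u_i})^2\le\frac{p_i}{1-\epsilon}+\frac{u_i}{\epsilon}=x_i+\frac{u_i}{\epsilon}.
\]
So $z$ exceeds $x$ by a total of at most $(t-1)/\epsilon\le m-s$. By Lemma~\ref{lem:cg}, $x$ has room $m-s$ in $K^{(s)}$, and hence $z\in K^{(s)}$.

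Finally, Cauchy--Schwarz gives $\sum_iz_i\ge P-\sum_i(2\sqrt{p_iu_i}+u_i)\ge P-2\sqrt{tP}-t$.
\end{proof}

We will use the theorem together with Lemma~\ref{lem:room}, in the following form.

\begin{corollary}\label{cor:survive}
Let $K,c,g$ be as in Lemma~\ref{lem:room}, and let $x\in K$. If $0<\epsilon<1$ and
\[
\epsilon s+t-1\le\epsilon^2g/c,
\]
then $p=(1-\epsilon)^2x$ lies in $\la{t}{K^{(s)}}$. The same holds when \eqref{eq:obj} is added.
\end{corollary}

\section{Lower bound for the Lasserre hierarchy for $k$-$\MI$}

A rank constraint fails somewhere on the cube only if its set is dependent. So if the matroids are $g$-free, Corollary~\ref{cor:survive} applies to \eqref{eq:mi} with $c=1$ and to \eqref{eq:mp} with $c=2$. The next lemma makes a matroid $g$-free while barely changing its rank function.

\begin{definition}[lift]
Let $M$ and $M'$ be matroids on the same ground set, with rank functions $r$ and $r'$. We call $M'$ an \emph{$h$-lift} of $M$ if $r(S)\le r'(S)\le r(S)+h$ for all $S$.
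\end{definition}

\begin{lemma}\label{lem:lift}
Let $M$ be a matroid on $n$ elements, and let $g,h\ge1$ be integers.
\begin{enumerate}
\item[(a)] The function $r'(S)=\min\{|S|,r(S)+h\}$ defines an $h$-free $h$-lift of $M$.
\item[(b)] If $M$ is binary, $g\le n$ and $h\ge g\log_2(en/g)$, then $M$ has a binary $g$-free $h$-lift.
\item[(c)] Let $M$ be a unit partition matroid with classes of size at most $q$, and put $D=\lceil2n/h\rceil+q$. If $D^g\le h/2$, then $M$ has a graphic $g$-free $h$-lift.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the rank function of the union of $M$ with the uniform matroid of rank $\min\{h,n\}$. Both properties are immediate from the formula.

(b) Choose $v_1,\dots,v_n\in\F_2^h$ in turn so that none is a sum of fewer than $g$ earlier vectors, counting the empty sum. This is possible because $\sum_{i<g}\binom ni<(en/g)^g\le2^h$. Any $g$ of the chosen vectors are independent. Now append $v_i$ to the vector representing the $i$-th element of $M$. Appending $h$ coordinates raises the rank of any set by at least $0$ and at most $h$.

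(c) Take one vertex for each class and $h$ further vertices, called hubs. We represent the elements one at a time, each by an edge from its class to a hub, keeping all degrees at most $D$.

At any moment, at most $n/D<h/2$ hubs have degree $D$. At most $1+D+\dots+D^{g-1}\le D^g\le h/2$ vertices lie within distance $g-1$ of the current class. So some hub has degree less than $D$ and is at distance at least $g$ from that class. We join the class to this hub, which creates no cycle of length at most $g$.

Let $S$ be a set of edges. Keeping one edge of $S$ from each class that it meets gives a forest, so $r'(S)\ge r(S)$. Also, $S$ touches at most $r(S)+h$ vertices, so $r'(S)\le r(S)+h$.
\end{proof}

\begin{theorem}\label{thm:mi}
Fix $0<\epsilon<1$ and an instance of $k$-$\MI$ on $n_0$ elements on which \eqref{eq:mi} has gap $\Gamma$. There is $\gamma>0$ such that, for every large multiple $n$ of $n_0$, some instance on $n$ elements has the following property. If $K$ is its relaxation \eqref{eq:mi}, then $\la{t}{K^{(s)}}$ has gap at least $(1-\epsilon)^3\Gamma$ for all $s,t\le\gamma n$. Moreover:
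\begin{itemize}
\item if the given matroids are binary, the new ones can be taken binary;
\item if they are unit partition matroids, the new ones can be taken graphic, with $\gamma\log n$ in place of $\gamma n$;
\item if the given weights are all $1$, so are the new ones, and the gap is at least $(1-\epsilon)^4\Gamma$ when the objective is added as a constraint.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\OPT_0>0$ be the optimum of the given instance and $w_{\max}$ its largest weight. Take the direct sum of $N=n/n_0$ copies, and call the resulting matroids $M_1,\dots,M_k$. Their relaxation contains a point $x$ of value $N\Gamma\,\OPT_0$. Put
\[
h=\Big\lfloor\frac{\epsilon N\,\OPT_0}{k\,w_{\max}}\Big\rfloor=\Theta(n),
\]
and replace each $M_i$ by a $g$-free $h$-lift $M_i'$. By Lemma~\ref{lem:lift} we can take $g=\Omega(n)$ in the general and binary cases. In the graphic case $D$ is bounded, so we can take $g=\Omega(\log n)$.

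We first bound the new optimum. If $A$ is independent in $M_i'$, then $|A|\le r_i(A)+h$, so deleting at most $h$ elements makes $A$ independent in $M_i$. Doing this for every $i$ shows that
\[
\OPT\le N\,\OPT_0+kh\,w_{\max}\le(1+\epsilon)N\,\OPT_0 .
\]

Lifting does not decrease ranks, so $x\in K$. By Corollary~\ref{cor:survive}, $(1-\epsilon)^2x\in\la{t}{K^{(s)}}$ whenever $s,t\le\epsilon^2g/2$. The gap is therefore at least $(1-\epsilon)^2\Gamma/(1+\epsilon)\ge(1-\epsilon)^3\Gamma$.

With unit weights, the quantity $P$ in \eqref{eq:obj} is $\Omega(n)$. After decreasing $\gamma$, the right-hand side of \eqref{eq:obj} is at least $(1-\epsilon)P$. This proves the last claim.
\end{proof}

\begin{corollary}\label{cor:mi}
Let $k-1$ be a prime power and $\epsilon>0$. For unweighted $k$-$\MI$, a gap of $k-1-\epsilon$ survives $\Omega(n)$ levels on binary matroids, and $\Omega(\log n)$ levels on graphic matroids. For general $k$ the same holds with a gap of $(1-o(1))k$.
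\end{corollary}

\begin{proof}
Let $q=k-1$ and take as ground set the $q^2$ points of an affine plane of order $q$. Each of the $k$ parallel classes of lines defines a unit partition matroid, which is binary. Any two points lie on a line, so the optimum is $1$. The vector with all coordinates $1/q$ satisfies \eqref{eq:mi} and has value $q$. Now apply Theorem~\ref{thm:mi}.

For general $k$, use the largest prime $q\le k-1$, which is $(1-o(1))k$, and pad the instance with free matroids.
\end{proof}

\section{Lower bounds for the Lasserre hierarchy for $\MP$}

We begin with the standard relaxation. Here Theorem~\ref{thm:upper} turns out to be tight in both of its assertions.

\begin{theorem}\label{thm:mp}
Let $K$ denote the relaxation \eqref{eq:mp} of an instance of $\MP$ with $n$ pairs.
\begin{enumerate}
\item[(a)] For $1\le\nu<n$ there is an instance, representable over $\mathbb Q$ and with optimum $\nu$, on which the gap of $\la{t}{K}$ for $2\le t\le\nu+1$ is at least
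\[
\frac{n}{2\nu}\left(1-\sqrt{\frac{2t-2}{2\nu+1}}\right)^2 .
\]
In particular, level $\nu+1$ has gap at least $n/\big(8\nu(2\nu+1)^2\big)$.
\item[(b)] For $1\le t\le n/12$ there are instances on which $\la{t}{K^{(t)}}$ has gap at least $n/(48t)$ with a matroid representable over $\mathbb Q$, and gap $\Omega\big(n/(t\log(n/t))\big)$ with a binary matroid.
\item[(c)] There is a constant $c_0>0$ such that, for $1\le t\le c_0\log n$, some graphic instance gives $\la{t}{K^{(t)}}$ a gap of at least $n^{1/(36t)}/16$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the unit partition matroid on $2n$ elements whose classes are the $n$ pairs. Each of our instances is an $h$-lift $M'$ of $M$. If the union of a set $A$ of pairs is independent in $M'$, then $2|A|\le|A|+h$. Hence $\OPT\le h$. Also $r'(S)\ge r(S)\ge|S|/2$ for all $S$, so the vector $x$ with all coordinates $1/2$ lies in $K$.

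(a) Take the lift of Lemma~\ref{lem:lift}(a) with $h=\nu$. A set is dependent exactly when it contains $\nu+1$ complete pairs. So the optimum is $\nu$, and $M'$ is $(2\nu+1)$-free.

To represent $M'$, let $v_i=(1,i,\dots,i^{\nu-1})$, let $e_i$ be the $i$-th unit vector of $\mathbb Q^n$, and assign the vectors $(e_i,0)$ and $(e_i,v_i)$ to the $i$-th pair. A linear dependence must have opposite coefficients on the two vectors of each pair. It therefore amounts to a dependence among the $v_i$ of complete pairs, and one exists exactly when there are more than $\nu$ such pairs.

Apply Corollary~\ref{cor:survive} with $c=2$, $g=2\nu+1$, $s=0$ and $\epsilon=\sqrt{(2t-2)/(2\nu+1)}<1$. We obtain a point of value $(1-\epsilon)^2n/2$, which gives the stated gap. For $t=\nu+1$ we have $1-\epsilon\ge(1-\epsilon^2)/2=1/(4\nu+2)$.

(b) Suppose that $M'$ is $g$-free with $g=12t$. Corollary~\ref{cor:survive} with $c=2$, $s=t$ and $\epsilon=1/2$ puts $x/4$ in $\la{t}{K^{(t)}}$. The gap is then at least $n/(8h)$. The matroid of part (a) allows $h=6t$. Lemma~\ref{lem:lift}(b) gives a binary matroid with $h=\lceil g\log_2(2en/g)\rceil$.

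(c) Keep $g=12t$ and take $h=\lceil n^{1-1/(3g)}\rceil$. In Lemma~\ref{lem:lift}(c) we have $D=\lceil4n/h\rceil+2\le7n^{1/(3g)}$. Thus $D^g\le7^gn^{1/3}\le n^{2/3}/2\le h/2$, provided that $c_0$ is small enough. As in (b), the gap is at least $n/(8h)\ge n^{1/(3g)}/16$.
\end{proof}

These examples exploit a weakness of \eqref{eq:mp} that Vande Vate's program repairs. The hierarchy still fails to close the gap of that program.

\begin{theorem}\label{thm:vv}
For every $\epsilon>0$ there is $\gamma>0$ such that the following holds for every large multiple $n$ of $3$. Some binary instance of $\MP$ with $n$ pairs has a relaxation $K$, given by \eqref{eq:vv}, for which $\la{t}{K^{(s)}}$ has gap at least $3/2-\epsilon$ for all $s,t\le\gamma n$.
\end{theorem}

\begin{proof}
Let $N=n/3$, and let $W_1,\dots,W_N$ be copies of $\F_2^3$ in direct sum. In each copy take the three pairs $\{e_1,e_2\}$, $\{e_2,e_3\}$ and $\{e_1,e_3\}$, regarded as six distinct elements. Write $L_e^0$ for the span of pair $e$. We claim that every subspace $F^0$ satisfies
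\begin{equation}\label{eq:tri}
\sum_e\dim(L_e^0\cap F^0)\le2\dim F^0 .
\end{equation}
Since $F^0$ contains the direct sum of the spaces $F^0\cap W_j$, it suffices to consider $F^0\subseteq W_j$. For $\dim F^0=1,2,3$ the left-hand side is at most $2,4,6$ respectively, which proves the claim.

Let $\delta>0$ be small and $h=\lfloor\delta N\rfloor$. Append $h$ coordinates to the $6N$ vectors as in Lemma~\ref{lem:lift}(b), obtaining a $g$-free matroid with $g=\Omega(n)$. Let $L_e$ be the new span of pair $e$, and let $\pi$ be the map that deletes the appended coordinates. We check three properties of this instance.

\begin{enumerate}
\item \emph{The optimum is at most $N+h$.} The $2|A|$ vectors of a feasible solution $A$ have rank at least $2|A|-h$ after applying $\pi$. A copy $W_j$ that contributes $i\ge2$ pairs to $A$ accounts for a rank deficiency of $2i-3\ge i-1$. Summing over the copies gives $|A|-N\le h$.

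\item \emph{The vector with all coordinates $1/2$ lies in $K$.} The map $\pi$ is injective on each $L_e$, so $\dim(L_e\cap F)\le\dim(L_e^0\cap\pi F)$. Now apply \eqref{eq:tri} to $\pi F$ and use $\dim\pi F\le\dim F$.

\item \emph{A constraint that fails somewhere on the cube has $\dim F\ge(g-1)/2$.} Suppose that $\sum_e\dim(L_e\cap F)>\dim F$. Then at most $\dim F+1$ of the terms already sum to more than $\dim F$. The corresponding spaces $L_e$ are not in direct sum, so their spanning vectors are dependent. Hence $2(\dim F+1)>g$.
\end{enumerate}

Apply Corollary~\ref{cor:survive} with $c=2$, with $\delta$ in place of $\epsilon$, and with $(g-1)/2$ in place of $g$. For a suitable $\gamma>0$ and all $s,t\le\gamma n$, it gives a point of $\la{t}{K^{(s)}}$ of value $(1-\delta)^2\cdot3N/2$. The gap is at least $\frac32(1-\delta)^2/(1+\delta)$, which exceeds $3/2-\epsilon$ when $\delta$ is small enough.
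\end{proof}

\section{Conclusion}

The advantage of semidefinite programming over linear programming for hypergraph matching does not carry over to binary matroids. A lift of small rank turns each local conflict into a constraint on many elements, while almost preserving the integral optimum. A linear number of Lasserre levels then gives a worse guarantee than polynomial-time local search. The appendix shows that allowing products of constraints does not help.

Two questions remain. For graphic matroids our bounds stop at $\Theta(\log n)$ levels, because graphs with many more edges than vertices have cycles of logarithmic length. We do not know whether the hierarchy begins to help at that point. Also, our bounds concern hierarchies applied to the programs \eqref{eq:mi}, \eqref{eq:mp} and \eqref{eq:vv}. They leave open what small extended formulations with other variables can achieve on binary matroids.

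\appendix
\section{Products of constraints}

One can strengthen the hierarchy by multiplying constraints together and by replacing squares with arbitrary nonnegative polynomials. The next lemma shows that product distributions remain feasible. It applies to the fractional points in Corollary~\ref{cor:mi} and Theorems~\ref{thm:mp} and~\ref{thm:vv}, whose coordinates are bounded below by a constant. So, taking $s=0$, the asymptotic lower bounds there also hold for this stronger hierarchy, with different constants.

We use a standard consequence of hypercontractivity~\cite[Chapter 10]{OD}. If $X$ has independent coordinates with means in $[\lambda,1-\lambda]$, then there is $C=C(\lambda)\ge1$ such that $\|\sigma\|_2\le C^d\|\sigma\|_1$ for every polynomial $\sigma$ of degree at most $d$.

\begin{lemma}
For all $c>0$ and $\rho,\epsilon\in(0,1)$ there is $\gamma>0$ with the following property. Let $K,c,g$ be as in Lemma~\ref{lem:room}, let $x\in K\cap[\rho,1]^V$, and let $X$ have independent coordinates with means $(1-\epsilon)x_i$. Let $a_j\cdot x\le b_j$, for $j=1,\dots,m$, be constraints of $K$, and let $\sigma$ be nonnegative on $\{0,1\}^V$. If $\deg\sigma+m\le\gamma g$, then
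\[
\E\Big[\sigma(X)\prod_{j=1}^m(b_j-a_j\cdot X)\Big]\ge0 .
\]
\end{lemma}

\begin{proof}
Put $d=\deg\sigma+m$. Constraints that hold on the whole cube can be absorbed into $\sigma$ without increasing $d$. We may therefore assume that $m\ge1$ and that every $b_j\ge g$.

Let $\ell_j=1-a_j\cdot X/b_j$. Since $x\in K$ and $x_i\ge\rho$, the entries of $a_j$ sum to at most $b_j/\rho$. Hence $|\ell_j|\le1/\rho$, and the squares of these entries sum to at most $cb_j/\rho$. Also $\E[\ell_j]\ge\epsilon$. By Hoeffding's inequality, the event $B$ that some $\ell_j<\epsilon/2$ has probability at most $d\,e^{-\epsilon^2\rho g/(2c)}$.

At every point of the cube, $\prod_j\ell_j\ge(\epsilon/2)^d-2\rho^{-d}\mathbf 1_B$. By Cauchy--Schwarz and the norm inequality above, $\E[\sigma\mathbf 1_B]\le C^d\,\E[\sigma]\Pr[B]^{1/2}$, where $C$ depends only on $\rho$ and $\epsilon$. Therefore
\[
\E\Big[\sigma\prod_j\ell_j\Big]\ge\E[\sigma]\Big((\epsilon/2)^d-2(C/\rho)^d\sqrt d\;e^{-\epsilon^2\rho g/(4c)}\Big).
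\]
The right-hand side is nonnegative for $1\le d\le\gamma g$ when $\gamma$ is small enough.
\end{proof}

\end{document}
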